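\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Domains of attraction of the quasi-stationary distributions for one-dimensional diffusions: necessary and sufficient conditions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(X_t)$ be any one-dimensional diffusion, absorbed at zero, with more than one quasi-stationary distribution. We give a necessary and sufficient condition for an initial law $\mu$ to be attracted to each of them. For a non-minimal one, $\nu$, the condition is that $\mu(x,\infty)/\nu(x,\infty)$ vary slowly on a scale set by the variance of the absorption time. For the Ornstein-Uhlenbeck process with drift $-ax$, the distribution of rate $a\eta$, $\eta\in(0,1)$, attracts $\mu$ exactly when $\mu(x,\infty)$ is regularly varying with exponent $-\eta$. The minimal one attracts $\mu$ exactly when $\int_0^x\mu(y,\infty)dy$ is slowly varying.
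\end{abstract}

\section{Introduction}

Let $(X_t)$ be a regular diffusion on $(0,\infty)$, absorbed at $0$ and not killed elsewhere. We write $P_\mu$ for its law when it starts from a probability measure $\mu$ on $(0,\infty)$, and $T_y$ for the hitting time of $y$. We put $T:=T_0$ and assume $P_x(T<\infty)=1$ for all $x$. The basic example is
\begin{equation}\label{sde}
dX_t=dB_t-\alpha(X_t)dt .
\end{equation}
Our Theorem does not depend on the coordinate chosen on the state space. Unless we say otherwise we use natural scale, with the speed measure $m$ normalized by
\begin{equation}\label{green}
E_x\int_0^Tf(X_t)dt=\int (x\wedge z)f(z)\,m(dz).
\end{equation}
Thus $m$ has full support and $\int_{(0,1]}z\,m(dz)<\infty$. The tail of a measure $\mu$ is $\bar\mu(x):=\mu((x,\infty))$.

Put $\mu_t:=P_\mu(X_t\in\cdot\mid T>t)$. A quasi-stationary distribution ($qsd$) is an initial law for which this conditional law does not depend on $t$. The domain of attraction $\D(\nu)$ of a $qsd$ $\nu$ is the set of those $\mu$ for which $\mu_t\to\nu$ weakly.

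Let $\psi_\lambda$ solve $\frac{d}{dm}\frac{d}{dx}\psi_\lambda=-\lambda\psi_\lambda$, $\psi_\lambda(0)=0$, $\psi_\lambda'(0)=1$, where derivatives are taken from the right. The bottom of the spectrum is $\lambda_0:=\sup\{\lambda:\psi_\lambda>0\mbox{ on }(0,\infty)\}$. We write $\lambda_b$ for the same quantity when the diffusion lives on $(b,\infty)$ and is absorbed at $b$. We shall also use
\[
M(x):=E_xT,\qquad V(x):={\rm Var}_xT,
\]
\[
h_\theta(x):=E_xe^{\theta T},\qquad \tau_\theta(x):=\partial_\theta\ln h_\theta(x)\qquad(\theta<\lambda_0).
\]
There is more than one $qsd$ if and only if
\begin{equation}\label{H}
\lambda_0>0\quad\mbox{and}\quad M(\infty)=\infty,
\end{equation}
and we assume this throughout. The $qsd$ are then the measures $\nu_\lambda:=\lambda\psi_\lambda\,m$, $\lambda\in(0,\lambda_0]$. They satisfy $\bar\nu_\lambda=\psi_\lambda'$ and $P_{\nu_\lambda}(T>t)=e^{-\lambda t}$, and $\nu_{\lambda_0}$ is called minimal (see \cite[Theorem 6.34]{CMS} and \cite[Section 2.2]{Y2}).

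We call a real function $L$ {\bf flat} if
\[
\sup\big\{|L(y)-L(x)|:\ 0\le M(y)-M(x)\le V(x)\big\}=o(V(x)),\qquad x\to\infty .
\]
When we say that $\ln f$ is flat, it is understood that $f>0$. The domains of attraction are described as follows.

\bigskip\noindent{\bf Theorem}

\noindent{\it Assume (\ref{H}), and let $\mu$ be any probability measure on $(0,\infty)$.
\begin{description}
\item[(I)] For every $\lambda\in(0,\lambda_0)$,
\[
\mu\in\D(\nu_\lambda)\iff \ln(\bar\mu\,h_\lambda)\mbox{ is flat}\iff\ln(\bar\mu/\bar\nu_\lambda)\mbox{ is flat}.
\]
\item[(IIa)] Suppose $\lambda_b>\lambda_0$ for some $b$, which is always true if $V(\infty)<\infty$. Then $\mu\in\D(\nu_{\lambda_0})$ if and only if $x\mapsto\ln\int\psi_{\lambda_0}(x\wedge y)\mu(dy)$ is flat.
\item[(IIb)] Suppose $\liminf_{x\to\infty}V(x)/M(x)>0$. Then $\mu\in\D(\nu_{\lambda_0})$ if and only if $\int h_\theta\,d\mu<\infty$ for all $\theta<\lambda_0$.
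\item[(IIc)] Suppose $V(\infty)=\infty$. Then $\mu\in\D(\nu_{\lambda_0})$ if and only if, for all $\theta\in(0,\lambda_0)$,
\begin{equation}\label{crit}
\int_{(x,\infty)}h_\theta\,d\mu=o\Big(e^{\theta\tau_\theta(x)}P_\mu\big(T>\tau_\theta(x)\big)\Big),\qquad x\to\infty.
\end{equation}
\end{description}
In all cases the convergence of $\mu_t$ holds in total variation.}

\bigskip
Part (I) needs no hypothesis besides (\ref{H}), and (IIa) and (IIc) together cover every diffusion. Condition (\ref{crit}) is less explicit than the others, since it involves the size of the survival probability. We have no simpler criterion when neither (IIa) nor (IIb) applies. For equation (\ref{sde}), however, (IIa) applies whenever $\alpha(x)\to\infty$, and (IIb) applies whenever $\alpha$ is bounded above near infinity. For power drifts the Theorem gives the following, with a change of regime at the exponent $1/3$.

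\bigskip\noindent{\bf Corollary}

\noindent{\it Let $(X_t)$ solve (\ref{sde}) with $\alpha(x)=ax^p$, where $a>0$ and $0\le p\le1$.
\begin{description}
\item[(i)] Let $p=1$ (the Ornstein-Uhlenbeck process, $\lambda_0=a$). For $\eta\in(0,1)$, $\mu\in\D(\nu_{a\eta})$ if and only if $\bar\mu$ is regularly varying with exponent $-\eta$. Also, $\mu\in\D(\nu_a)$ if and only if $\int_0^x\bar\mu(y)dy$ is slowly varying.
\item[(ii)] Let $0<p<1$, and let $v(x)$ be $x^{1-3p}$, $\ln x$ or $1$ according as $p<1/3$, $p=1/3$ or $p>1/3$. For $\lambda\in(0,\lambda_0)$, $\mu\in\D(\nu_\lambda)$ if and only if $\bar\mu>0$ and
\[
\lim_{x\to\infty}\frac1{v(x)}\ln\frac{\bar\mu(x+u\,x^pv(x))}{\bar\mu(x)}=-\frac{\lambda u}a\qquad\mbox{for all }u>0 .
\]
\item[(iii)] Let $p=0$ ($\lambda_0=a^2/2$). For $\lambda\in(0,\lambda_0)$, $\mu\in\D(\nu_\lambda)$ if and only if $-x^{-1}\ln\bar\mu(x)\to a-\sqrt{a^2-2\lambda}$. Also, $\mu\in\D(\nu_{\lambda_0})$ if and only if $\liminf\,(-x^{-1}\ln\bar\mu(x))\ge a$.
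\end{description}}

Our starting point is the theorem of Lladser and San Mart\'{\i}n \cite{LS}. For the Ornstein-Uhlenbeck process they showed that $\nu_{a\eta}$, $\eta\in(0,1)$, attracts every density which is regularly varying with exponent $-(1+\eta)$. For constant drift, the sufficiency of the conditions in (iii) is due to Mart\'{\i}nez, Picco and San Mart\'{\i}n \cite{MPS} and to Ben-Ari and Lee \cite{BL}. The idea of locating the part of $\mu$ that survives, which we use in Lemma \ref{conc}, appears in \cite{BL}. Attraction to the minimal $qsd$, mostly from compactly supported laws, goes back to Mandl \cite{Ma}; see also \cite{CMS,KS}.

The closest work is that of Yamato \cite{Y1}. He reduced the convergence of $\mu_t$ to a ratio limit for $P_\mu(T>t)$, under a hypothesis called first hitting uniqueness. He then gave sufficient conditions on $\mu$ for Kummer diffusions with drift, and these contain the ``if'' half of (i) for $\eta<1$. Our Lemma \ref{red} is his reduction without that hypothesis. In \cite{Y2} he found necessary conditions in terms of the moments of $T$. As far as we know, tail conditions for attraction to a non-minimal $qsd$ of a diffusion were available only for these explicitly solvable models, and as sufficient conditions. Related results on discrete state spaces are in \cite{RV,Li} for branching processes and in \cite{Po} for a random walk.

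Section 2 collects the facts about diffusions that we need. The Theorem and the Corollary are proved in Section 3.

\section{Some facts about one-dimensional diffusions}

We write $S_x(t):=P_x(T>t)$ and $S(t):=P_\mu(T>t)$. The letters $c,C$ stand for positive constants, which may change from line to line.

For $x<y$, the law of $T$ under $P_y$ is the convolution of the law of $T$ under $P_x$ with that of $T_x$ under $P_y$. These laws have no atoms, and $S_x(t)$ is continuous and nondecreasing in $x$. The process killed on leaving an interval has a continuous symmetric transition density with respect to $m$ \cite[Section 4.11]{IM}. By Scheff\'e's lemma, $x\mapsto P_x(X_1\in\cdot\,,T>1)$ is therefore continuous in total variation. From (\ref{green}) and $E_xT^2=2E_x\int_0^TM(X_t)dt$ we get
\begin{equation}\label{MV}
M(x)=\int_0^x\bar m(z)dz,\qquad V(x)=2\int_0^\infty(x\wedge z)\,\bar m(z)^2dz .
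\end{equation}
For a fixed $s>0$ we put $r_t(x):=S_x(t+s)/S_x(t)\in(0,1]$, so that
\begin{equation}\label{mix}
S(t+s)/S(t)=E_\mu\big(r_t(X_0)\mid T>t\big).
\end{equation}

\begin{lemma}\label{mono}
The function $r_t$ is nondecreasing. For $x<y$, the ratio $S_x(t)/S_y(t)$ is nonincreasing in $t$ and is at least $x/y$. For every $\mu$,
\[
\liminf_{t\to\infty}S(t+s)/S(t)\ge e^{-\lambda_0s}.
\]
\end{lemma}

\pf Let $q(x,A)=P_x(X_t\in A,T>t)$. The Karlin-McGregor theorem \cite{KM} gives $q(x,A)q(y,B)\ge q(x,B)q(y,A)$ for $x<y$, $A=(0,z]$ and $B=(z,\infty)$. So $P_x(X_t\in\cdot\mid T>t)$ increases stochastically with $x$, and $r_t(x)=E_x(S_{X_t}(s)\mid T>t)$ is nondecreasing. As $s$ is arbitrary, $S_x/S_y$ is nonincreasing. Also $S_x(t)\ge P_x(T_y<T)S_y(t)=(x/y)S_y(t)$. Hence $S_x/S_y$ has a positive limit, and $r_t(x)/r_t(y)\to1$.

Let $\theta>\lambda_0$, let $b$ be the first positive zero of $\psi_\theta$, and let $\pi$ be the finite measure $\psi_\theta1_{(0,b)}m$. On $(0,b)$ we have $E_x(\psi_\theta(X_s);s<T\wedge T_b)=e^{-\theta s}\psi_\theta(x)$. By symmetry,
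\[
\int S_x(t+s)\pi(dx)\ge e^{-\theta s}\int S_x(t)\pi(dx),
\]
so $r_t(b)\ge e^{-\theta s}$. It follows that $\liminf r_t(x)\ge e^{-\lambda_0s}$ for every $x>0$. Finally, (\ref{mix}) is at least $r_t(x)P_\mu(X_0>x\mid T>t)\ge r_t(x)\bar\mu(x)$, and we let $x\downarrow0$.\epf

We also have $\bar\nu_{\lambda_0}(x)S_x(t)\le e^{-\lambda_0t}$. With Lemma \ref{mono}, this shows that $\lambda_0$ is the abscissa of convergence of $\theta\mapsto h_\theta(x)$.

By a theorem of Kent \cite{Ke}, for $0<x<y$ the law of $T_x$ under $P_y$ is infinitely divisible, with a completely monotone L\'evy density $\int e^{-\rho t}\xi(d\rho)$. Thus, for some $d\ge0$,
\[
k(\theta):=\ln h_\theta(y)-\ln h_\theta(x)=d\theta+\int\Big(\frac1{\rho-\theta}-\frac1\rho\Big)\xi(d\rho).
\]
Since the exponential moments of order $\theta<\lambda_0$ are finite, $\xi$ is carried by $[\lambda_0,\infty)$. Differentiating, we obtain
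\begin{equation}\label{cum}
0\le k^{(n+1)}(\theta)\le\frac{n+1}{\lambda_0-\theta}\,k^{(n)}(\theta),\qquad n\ge1 .
\end{equation}
Letting $x\downarrow0$ extends this to $x=0$. Note that $k'(0)=M(y)-M(x)$ and $k''(0)=V(y)-V(x)$.

The map $M$ is a homeomorphism of $[0,\infty)$, so we may label each state by its mean absorption time. In this {\bf mean coordinate} $M(x)=x$. For $0\le x\le y$, and uniformly for $\theta$ in compact subsets of $[0,\lambda_0)$, (\ref{cum}) then gives
\begin{equation}\label{lip}
\begin{array}{ll}
y-x\le\tau_\theta(y)-\tau_\theta(x)\le C(y-x),\quad& 1\le h_\theta(y)/h_\theta(x)\le e^{C(y-x)},\\[1mm]
0\le V(y)-V(x)\le C(y-x),& V(x)\le\partial_\theta\tau_\theta(x)\le CV(x).
\end{array}
\end{equation}
In particular $V(x+V(x))\le CV(x)$. So the flat functions form a vector space which contains the constants and all functions that are $o(V)$.

\begin{lemma}\label{flat}
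If $L$ is flat and locally bounded on $[0,\infty)$, then in the mean coordinate
\[
\lim_{x\to\infty}\ \sup_{y\ge0}\frac{|L(y)-L(x)|}{V(x)+|y-x|}=0 .
\]
\end{lemma}

\pf Given $\delta>0$, choose $x_\delta>0$ beyond which the supremum in the definition of flatness is at most $\delta V$. For $x_\delta\le u\le w$, summing along the points $u_0=u$, $u_{j+1}=u_j+V(u_j)$ gives $|L(w)-L(u)|\le\delta(w-u+V(w))$. By (\ref{lip}) the quotient is then at most $C\delta$ when $x,y\ge x_\delta$. The values $y<x_\delta$ add a bounded term to the numerator, which is $o(|y-x|)$.\epf

The diffusion absorbed at $b>0$ also satisfies (\ref{H}), with $\lambda_b\ge\lambda_0$. Its mean and variance functions are $M-M(b)$ and $V-V(b)$, so by Lemma \ref{flat} it has the same flat functions. In natural scale, Hardy's inequality with weights \cite{Mu} and (\ref{MV}) give
\[
\frac1{4\lambda_b}\le\sup_{x>b}\,(x-b)\bar m(x)\le\sqrt{V(\infty)-V(b)} .
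\]
Hence $V(\infty)<\infty$ implies $\lambda_b\to\infty$, as claimed in (IIa).

Finally, $\R_\lambda$ denotes the class of positive nonincreasing functions $N$ on $[0,\infty)$ such that $N(t+s)/N(t)\to e^{-\lambda s}$ for every $s$, as $t\to\infty$. This convergence is locally uniform in $s$. For each $\delta>0$ we have Potter's bound \cite[Theorem 1.5.6]{BGT}
\begin{equation}\label{potter}
N(t+s)\le C_\delta N(t)e^{-\lambda s+\delta|s|},\qquad t\ge0,\ t+s\ge0.
\end{equation}

\section{Proof of the main result}

We first show that the tail of $T$ alone decides whether $\mu_t$ converges.

\begin{lemma}\label{red}
Let $\lambda\in(0,\lambda_0]$. Then $\mu\in\D(\nu_\lambda)$ if and only if $S\in\R_\lambda$. In that case $\mu_t\to\nu_\lambda$ in total variation.
\end{lemma}

\pf Since $S(t+s)/S(t)=\int S_x(s)\mu_t(dx)$, the condition is necessary.

Assume $S\in\R_\lambda$. In natural scale, put $u(t,y)=P_\mu(X_t>y)$, $\varphi=\bar\nu_\lambda$ and $k_y(v)=m((v,y])$. The function $k_y$ is integrable on $(0,y)$. The Markov property and (\ref{green}) give
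\begin{equation}\label{occ}
\begin{split}
\int_t^\infty\big(S(r)-u(r,y)\big)dr&=S(t)\int_{(0,y]}\int(x\wedge z)\,\mu_t(dx)\,m(dz)\\
&=\int_0^yk_y(v)u(t,v)dv .
\end{split}
\end{equation}
For the initial law $\nu_\lambda$ this reads $1-\varphi(y)=\lambda\int_0^yk_y(v)\varphi(v)dv$.

Fix $t_n\to\infty$. For an integrable function $\chi$ with compact support, set
\[
A_n(\chi,y)=\int\chi(r)\Big(\frac{e^{\lambda r}u(t_n+r,y)}{S(t_n)}-\varphi(y)\Big)dr .
\]
Since $0\le u(\cdot,y)\le u(\cdot,0)=S$, we have $A_n(\chi,0)\to0$, and $\sup_y|A_n(\chi,y)|\le2\|\chi\|_1$ for large $n$. For $\chi\in C_c^\infty$, integrate (\ref{occ}) at $t=t_n+r$ against the derivative of $e^{\lambda r}\chi(r)/S(t_n)$. With $D\chi=\chi'+\lambda\chi$, the result is
\[
A_n(\chi,y)=A_n(\chi,0)-\int_0^yk_y(v)A_n(D\chi,v)dv .
\]
By Fatou's lemma, the seminorms $p_y(\chi):=\limsup_n|A_n(\chi,y)|$ satisfy
\[
p_y(\chi)\le2\|\chi\|_1,\qquad p_y(\chi)\le\int_0^yk_y(v)\,p_v(D\chi)\,dv .
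\]
The first inequality extends $p_y$ continuously to $L^1(\mathbb R)$. The second then extends to Schwartz functions by approximation. Iterating it, and using $k_v\le k_y$ for $v\le y$, we get
\[
p_y(\chi)\le\frac2{j!}\Big(\int_0^yk_y(v)dv\Big)^j\|D^j\chi\|_1,\qquad j\ge1 .
\]
If the Fourier transform of the Schwartz function $\chi$ is supported in $[-R,R]$, Bernstein's inequality gives $\|D^j\chi\|_1\le(R+\lambda)^j\|\chi\|_1$, and so $p_y(\chi)=0$. Such functions are dense in $L^1$. Hence $p_y\equiv0$.

Now take $\chi(r)=e^{-\lambda r}1_{[0,K]}(r)$ and let $K\to\infty$, using (\ref{potter}) for the range $r>K$. We find that (\ref{occ}) at $t=t_n$, divided by $S(t_n)$, tends to $(1-\varphi(y))/\lambda=\int_{(0,y]}\psi_\lambda\,dm$. So every weak limit point $\pi$ of $(\mu_{t_n})$ on $[0,\infty]$ satisfies $\int(x\wedge z)\pi(dx)=\psi_\lambda(z)$ for $m$-almost all $z$, and by continuity for all $z$. Differentiating gives $\pi((z,\infty])=\bar\nu_\lambda(z)$, that is, $\pi=\nu_\lambda$.

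The functions $x\mapsto P_x(X_1\in A,T>1)$, for Borel sets $A$, are uniformly bounded and equicontinuous. Their integrals against $\mu_t$ therefore converge uniformly in $A$. Thus $\mu_{t+1}\to\nu_\lambda$ in total variation.\epf

In Lemmas \ref{est}--\ref{bdd} we work in the mean coordinate.

\begin{lemma}\label{est}
Fix $\theta\in[0,\lambda_0)$ and $\lambda\in(0,\lambda_0)$. For $x\ge1$ and $y\ge0$,
\begin{align}
S_x(\tau_\theta(x))&\ge h_\theta(x)\exp\Big(-\theta\tau_\theta(x)-C\sqrt{V(x)}\Big),\label{low}\\
S_y(\tau_\lambda(x))&\le h_\lambda(y)\exp\Big(-\lambda\tau_\lambda(x)-\frac{c\,(y-x)^2}{V(x)+|y-x|}\Big).\label{up}
\end{align}
\end{lemma}

\pf Under $\tilde P=e^{\theta T}P_x/h_\theta(x)$, the variable $W=T-\tau_\theta(x)$ is centered, with variance $\sigma^2\in[V(x),CV(x)]$. By (\ref{cum}) its fourth cumulant is at most $C\sigma^2$. Since $V(x)\ge V(1)>0$, we get $\tilde EW^4\le C\sigma^4$. H\"older's inequality gives
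\[
c\sigma\le\tilde E|W|=2\tilde EW^+\le2\sigma\tilde P(W>0)^{1/2}.
\]
With Chebyshev's inequality this yields $\tilde P(0<W\le C\sigma)\ge c$. Now (\ref{low}) follows from $S_x(\tau_\theta(x))=h_\theta(x)\tilde E(e^{-\theta T};W>0)$.

For (\ref{up}), let $0\le\eta\le\min(\lambda,(\lambda_0-\lambda)/2)$. Take $\beta=\lambda-\eta$ if $y\ge x$, and $\beta=\lambda+\eta$ otherwise. Markov's inequality gives $S_y(t)\le h_\beta(y)e^{-\beta t}$. For $t=\tau_\lambda(x)$, Taylor's formula and (\ref{lip}) give
\begin{align*}
\ln\frac{h_\beta(y)e^{-\beta t}}{h_\lambda(y)e^{-\lambda t}}&\le(\beta-\lambda)\big(\tau_\lambda(y)-\tau_\lambda(x)\big)+C\eta^2V(y)\\
&\le-\eta|y-x|+C\eta^2\big(V(x)+|y-x|\big).
\end{align*}
Choose $\eta$ to be a small constant multiple of $|y-x|/(V(x)+|y-x|)$.\epf

For $\lambda\in(0,\lambda_0)$ we compare the two functions
\[
\ell(x):=\ln\big(\bar\mu(x)h_\lambda(x)\big),\qquad g(x):=\lambda\tau_\lambda(x)+\ln S(\tau_\lambda(x)).
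\]
From $S(t)\ge\bar\mu(x)S_x(t)$ and (\ref{low}) we always have
\begin{equation}\label{lg}
\ell\le g+C(1+\sqrt V)\quad\mbox{on }[0,\infty).
\end{equation}
If $S\in\R_\lambda$, then $|g(y)-g(x)|=o(1+\tau_\lambda(y)-\tau_\lambda(x))$ uniformly in $y\ge x$, so $g$ is flat. We denote by $x_\theta(\cdot)$ the inverse function of $\tau_\theta(\cdot)$. The next lemma locates the starting points of the surviving paths.

\begin{lemma}\label{conc}
Let $V(\infty)=\infty$ and $0<\theta_1<\lambda<\theta_2<\lambda_0$. If $\ell$ or $g$ is flat, then
\begin{equation}\label{window}
\lim_{t\to\infty}P_\mu\big(x_{\theta_2}(t)<X_0<x_{\theta_1}(t)\mid T>t\big)=1 .
\end{equation}
If $g$ is flat, then $\ell=g+o(V)$, and so $\ell$ is flat.
\end{lemma}

\pf Write $t=\tau_\lambda(x)$ and let $x\to\infty$. Since $V(x)\to\infty$, (\ref{lip}) gives $1+\sqrt{V(y)}=o(V(x)+|y-x|)$ uniformly in $y$. Apply (\ref{lg}) at $x$ if $\ell$ is flat, and at $y$ if $g$ is flat. In both cases Lemma \ref{flat} gives
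\begin{equation}\label{env}
\ell(y)\le g(x)+o\big(V(x)+|y-x|\big)\quad\mbox{uniformly in }y\ge0 .
\end{equation}
Fix $\varepsilon>0$. Let $j\ge0$ be an integer such that $(j,j+1]$ meets the set $\{y:|y-x|>\varepsilon V(x)\}$. For large $x$, both $j$ and $j+1$ are at distance at least $\varepsilon V(x)/2$ from $x$. By (\ref{up}), (\ref{lip}) and (\ref{env}),
\[
P_\mu(j<X_0\le j+1\mid T>t)\le\frac{\bar\mu(j)S_{j+1}(t)}{S(t)}\le Ce^{\ell(j)-g(x)-c_\varepsilon|j-x|}\le Ce^{-c_\varepsilon|j-x|/2}.
\]
Summing over these $j$ we obtain
\begin{equation}\label{near}
P_\mu\big(|X_0-x|\le\varepsilon V(x)\mid T>t\big)\to1 .
\end{equation}
If $|y-x|\le\varepsilon V(x)$ and $\varepsilon$ is small, then
\[
\tau_{\theta_2}(y)\ge t+(\theta_2-\lambda)V(x)-C\varepsilon V(x)>t,
\]
and likewise $\tau_{\theta_1}(y)<t$. This proves (\ref{window}).

Now let $g$ be flat, and put $z=x-2\varepsilon V(x)$. For small $\varepsilon$, the map $x\mapsto z$ is a homeomorphism of $[0,\infty)$ and $V(z)\ge V(x)/2$. By (\ref{near}) and Markov's inequality, for large $x$,
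\[
\tfrac12S(t)\le\bar\mu(z)\,h_\lambda(x+\varepsilon V(x))\,e^{-\lambda t}\le e^{\ell(z)+C\varepsilon V(x)-\lambda t}.
\]
Since $g(z)=g(x)+o(V(x))$, we get $\ell(z)\ge g(z)-C\varepsilon V(z)$ for large $z$, with $C$ independent of $\varepsilon$. Together with (\ref{lg}) this proves the last claim.\epf

The $qsd$ themselves can now be used to compute $r_t$, so no local limit theorem is needed.

\begin{lemma}\label{calib}
If $V(\infty)=\infty$ and $\theta\in(0,\lambda_0)$, then $r_t(x_\theta(t))\to e^{-\theta s}$ as $t\to\infty$.
\end{lemma}

\pf For the initial law $\nu_\lambda$, $\lambda\in(0,\lambda_0)$, we have $g\equiv0$. So (\ref{window}) holds, while (\ref{mix}) equals $e^{-\lambda s}$. As $r_t$ is nondecreasing, $\liminf r_t(x_\theta(t))\ge e^{-\lambda s}$ if $\lambda>\theta$, and $\limsup r_t(x_\theta(t))\le e^{-\lambda s}$ if $\lambda<\theta$. Let $\lambda\to\theta$.\epf

When the variance is bounded we use Wiener's Tauberian theorem instead.

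\begin{lemma}\label{bdd}
Let $V(\infty)<\infty$ and $\lambda\in(0,\lambda_0)$. Then $S\in\R_\lambda$ if and only if $\ell$ is flat, and in that case $\ell=g+o(1)$.
\end{lemma}

\pf Moving the starting point from $x$ to $y>x$ adds to $T-X_0$ an independent centered variable of variance $V(y)-V(x)$. So, under $P_x$, the variable $T-x$ converges in law to some $Z$ as $x\to\infty$. The law of $Z$ is infinitely divisible. It has no atoms, because it has an atomless convolution factor. By (\ref{lip}),
\begin{equation}\label{expb}
\sup_xe^{-\theta x}h_\theta(x)<\infty\qquad\mbox{for }\theta\in[0,\lambda_0).
\end{equation}
By uniform integrability, $e^{-\lambda x}h_\lambda(x)\to\kappa:=Ee^{\lambda Z}$. Hence $\ell$ is flat if and only if $\bar\mu\in\R_\lambda$.

Let $N$ be either $\bar\mu$ or $S$, and suppose $N\in\R_\lambda$. In both cases $\bar\mu\le CN$; for $N=S$ this follows from (\ref{low}) with $\theta=0$. Put $\pi_t(du)=\mu(t+du)/N(t)$, so that
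\[
S(t+s)/N(t)=\int S_{t+u}(t+s)\,\pi_t(du).
\]
The integrand tends to $P(Z>s-u)$ locally uniformly in $u$. By (\ref{expb}) it is at most $\min(1,Ce^{\theta(u-s)})$, for a fixed $\theta\in(\lambda,\lambda_0)$. By (\ref{potter}), $\bar\pi_t(u)\le C_\delta e^{-\lambda u+\delta|u|}$. So the contribution of large $|u|$ is small, uniformly in $t$. By Helly's theorem, every sequence $t_n\to\infty$ has a subsequence along which $\pi_{t_n}$ converges vaguely to some $\pi$. Along it, $\bar\pi_{t_n}\to\bar\pi$ at continuity points, $\bar\pi(u)\le Ce^{-\lambda u}$, and
\begin{equation}\label{conv}
S(t_n+s)/N(t_n)\to\int P(Z>s-u)\,\pi(du)=E\bar\pi(s-Z),\qquad s\in\mathbb R .
\end{equation}

If $N=\bar\mu$, then $\bar\pi(u)=e^{-\lambda u}$. So $S\sim\kappa\bar\mu$, and $S\in\R_\lambda$.

If $N=S$, the limit in (\ref{conv}) is $e^{-\lambda s}$. The bounded function $f(u)=e^{\lambda u}\bar\pi(u)-1/\kappa$ then satisfies $f*\rho=0$, where $\rho(dz)=\kappa^{-1}e^{\lambda z}P(Z\in dz)$. The law $\rho$ is infinitely divisible, so its Fourier transform has no real zero. By Wiener's theorem $f=0$ almost everywhere, and by right continuity everywhere. Again $S\sim\kappa\bar\mu$, and $\bar\mu\in\R_\lambda$.

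Finally, $\tau_\lambda(x)-x$ is bounded, so $g(x)=\lambda x+\ln S(x)+o(1)=\ell(x)+o(1)$.\epf

The last two lemmas prepare (IIa). In them we return to natural scale and write $\psi=\psi_{\lambda_0}$ and $\nu=\nu_{\lambda_0}$.

\begin{lemma}\label{gap}
Suppose $\lambda_b>\lambda_0$. Then $E_xe^{\lambda_0T_b}=\psi(x)/\psi(b)$ for $x\ge b$, and $e^{\lambda_0t}S_y(t)$ has a limit in $(0,\infty)$ for every $y>0$.
\end{lemma}

\pf Fix $x>b$. For $\theta<\lambda_0$, the strong Markov property gives
\[
h_\theta(b)\Big(1-\frac{\psi_\theta(b)}{\psi_\theta(x)}E_xe^{\theta T_b}\Big)=E_b\big(e^{\theta T};T<T_x\big).
\]
The factor in parentheses on the left is analytic near $\lambda_0$, since $\lambda_b>\lambda_0$. The right side is positive and analytic near $\lambda_0$, since the first Dirichlet eigenvalue of $(0,x)$ exceeds $\lambda_0$. By Landau's theorem, $h_\theta(b)$ is singular at its abscissa of convergence $\lambda_0$. So the factor vanishes at $\lambda_0$. This is the first claim, and it also gives $h_\theta(b)\ge c/(\lambda_0-\theta)$ as $\theta\uparrow\lambda_0$.

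Next, $e^{-\lambda_0t}/S_b(t)=\int S_y(t)/S_b(t)\,\nu(dy)$. By Lemma \ref{mono} and monotone convergence on each side of $b$, this has a limit in $(0,\infty]$. An infinite limit would give $h_\theta(b)=o(1/(\lambda_0-\theta))$, so the limit is finite. Lemma \ref{mono} carries the conclusion from $b$ to every $y$.\epf

\begin{lemma}\label{shift}
Suppose $\lambda_b>\lambda_0$. Let $U$ be the hitting time of $[0,b]$, let ${\bf e}$ be an independent exponential variable of rate $\lambda_0$, and put $\Sigma(t)=P_\mu(U+{\bf e}>t)$. Then $S\in\R_{\lambda_0}$ if and only if $\Sigma\in\R_{\lambda_0}$.
\end{lemma}

\pf With the convention $S_y=1$ on $(-\infty,0]$, we have
\[
S(t)=E_\mu S_{X_0\wedge b}(t-U),\qquad\Sigma(t)=E_\mu e^{-\lambda_0(t-U)^+}.
\]
By Lemmas \ref{mono} and \ref{gap}, $c\Sigma\le S\le C\Sigma$. We show that each of the two conditions is equivalent to
\begin{equation}\label{negl}
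P_\mu(U>t)=o(\Sigma(t)).
\end{equation}

Put
\[
J(t):=e^{\lambda_0t}\Sigma(t)=E_\mu e^{\lambda_0(U\wedge t)}=1+\lambda_0\int_0^te^{\lambda_0u}P_\mu(U>u)du .
\]
Condition (\ref{negl}) says that $J'/J\to0$, which implies $\Sigma\in\R_{\lambda_0}$. The converse follows from $J(t)-J(t-1)\ge\lambda_0e^{\lambda_0(t-1)}P_\mu(U>t)$.

Assume (\ref{negl}) and fix $A>0$. We split the expectation giving $S(t+s)-e^{-\lambda_0s}S(t)$ into three parts. The event $\{U>t-A\}$ contributes $o(\Sigma(t))$, because $J$ is nondecreasing. By Lemma \ref{gap}, the event $\{X_0>b,\ U\le t-A\}$ contributes at most $\varepsilon_A\Sigma(t)$ in absolute value, where $\varepsilon_A\to0$ as $A\to\infty$. By the same lemma and dominated convergence, the event $\{X_0\le b\}$ contributes $o(e^{-\lambda_0t})=o(\Sigma(t))$. Thus $S\in\R_{\lambda_0}$.

Conversely, let $S\in\R_{\lambda_0}$. The Markov property gives $P_\mu(U>t+s)\le S(t)P_{\mu_t}(U>s)$. By Lemma \ref{red},
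\[
\limsup_{t\to\infty}P_\mu(U>t)/S(t)\le e^{\lambda_0s}P_\nu(U>s).
\]
The inequality $c\Sigma\le S$ for the initial law $\nu$ shows that $E_\nu e^{\lambda_0U}<\infty$. So the right side tends to $0$ as $s\to\infty$, and (\ref{negl}) holds.\epf

\bigskip\noindent{\bf Proof of the Theorem}

By Lemma \ref{red}, we only have to decide when $S\in\R_\lambda$. We use the mean coordinate, except in (IIa).

\medskip\noindent{\bf (I)} If $S\in\R_\lambda$, then $\ell$ is flat by Lemmas \ref{conc} and \ref{bdd}. For $V(\infty)<\infty$, Lemma \ref{bdd} also gives the converse. Let $V(\infty)=\infty$ and let $\ell$ be flat. By (\ref{mix}), (\ref{window}) and Lemma \ref{calib}, all limit points of $S(t+s)/S(t)$ lie in $[e^{-\theta_2s},e^{-\theta_1s}]$. Letting $\theta_1,\theta_2\to\lambda$ gives $S\in\R_\lambda$.

For the initial law $\nu_\lambda$ we have $g\equiv0$, so Lemmas \ref{conc} and \ref{bdd} give
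\begin{equation}\label{tail}
\ln(\bar\nu_\lambda h_\lambda)=o(V).
\end{equation}
This proves the second equivalence.

\medskip\noindent{\bf (IIa)} For $y\ge b$, let $\nu^y$ be the $qsd$ of rate $\lambda_0$ of the diffusion absorbed at $y$. Its tail is the derivative of the solution $\psi(y)\psi(x)\int_y^x\psi^{-2}$. Thus, for $x\ge y$,
\[
\bar\nu^y(x)=\frac{\psi(y)}{\psi(x)}\,\gamma_y(x),\qquad\gamma_y(x):=1+\psi(x)\psi'(x)\int_y^x\frac{dz}{\psi(z)^2},
\]
and $1\le\gamma_y\le\gamma_b$. Let $\tilde\mu=\int\nu^{y\vee b}\mu(dy)$. By the strong Markov property, $P_{\tilde\mu}(T_b>t)=\Sigma(t)$.

Since $\lambda_0<\lambda_b$, part (I) applies with $\lambda=\lambda_0$ to the diffusion absorbed at $b$. By Lemma \ref{gap}, the role of $h_\lambda$ is played there by $\psi/\psi(b)$. With Lemma \ref{shift}, we conclude that $S\in\R_{\lambda_0}$ if and only if $\ln\big(\psi(x)\tilde\mu((x,\infty))\big)$ is flat. Moreover, (\ref{tail}) for that diffusion says that $\ln\gamma_b=o(V)$.

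Put $G(x)=\int\psi(x\wedge y)\mu(dy)$ and $d=\int_{(0,b]}(\psi(b)-\psi(y))\mu(dy)\ge0$. For $x\ge b$,
\[
G(x)+d\le\psi(x)\,\tilde\mu((x,\infty))\le\gamma_b(x)\,(G(x)+d).
\]
The function $G$ is positive and nondecreasing, so $\ln(1+d/G)$ converges and is flat. Hence $S\in\R_{\lambda_0}$ if and only if $\ln G$ is flat.

\medskip\noindent{\bf (IIc)} By Markov's inequality, (\ref{crit}) implies $P_\mu(X_0>x_\theta(t)\mid T>t)\to0$. Then (\ref{mix}) and Lemma \ref{calib} give $\limsup S(t+s)/S(t)\le e^{-\theta s}$. Letting $\theta\uparrow\lambda_0$ and using Lemma \ref{mono}, we get $S\in\R_{\lambda_0}$.

Conversely, let $S\in\R_{\lambda_0}$ and $0<\theta<\theta'<\theta''<\lambda_0$. By (\ref{potter}), $S(t+u)\le CS(t)e^{-\theta''u}$ for $u\ge0$. Put $t=\tau_\theta(x)$ and $t'=\tau_{\theta'}(x)$. Then $t'-t\ge(\theta'-\theta)V(x)$, and by convexity $h_{\theta'}(x)\ge h_\theta(x)e^{(\theta'-\theta)t}$. Using (\ref{low}) at $\theta'$,
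\begin{align*}
\bar\mu(x)h_\theta(x)&\le S(t')\,e^{\theta't'-(\theta'-\theta)t+C\sqrt{V(x)}}\\
&\le Ce^{\theta t}S(t)\,e^{-(\theta''-\theta')(t'-t)+C\sqrt{V(x)}}=o\big(e^{\theta t}S(t)\big).
\end{align*}
We apply this at the points $x+j$, $j\ge0$. Since $\tau_\theta(x+j)\ge t+j$,
\[
\int_{(x,\infty)}h_\theta\,d\mu\le C\sum_{j\ge0}\bar\mu(x+j)h_\theta(x+j)\le o\big(e^{\theta t}S(t)\big)\sum_{j\ge0}e^{-(\theta''-\theta)j},
\]
which is (\ref{crit}).

\medskip\noindent{\bf (IIb)} If $S\in\R_{\lambda_0}$, then $\int h_\theta\,d\mu=E_\mu e^{\theta T}<\infty$ for $\theta<\lambda_0$, by (\ref{potter}). For the converse we check (\ref{crit}). Let $0<\theta<\theta'<\lambda_0$ and $t=\tau_\theta(x)$. By (\ref{lip}), the ratio $h_\theta/h_{\theta'}$ is nonincreasing, and its value at $x$ is at most $\exp(-(\theta'-\theta)t-(\theta'-\theta)^2V(x)/2)$. By Lemma \ref{mono}, $S(t)\ge e^{-\lambda_0t-o(t)}$. Therefore
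\[
\frac{\int_{(x,\infty)}h_\theta\,d\mu}{e^{\theta t}S(t)}\le\exp\Big((\lambda_0-\theta')t+o(t)-\tfrac12(\theta'-\theta)^2V(x)\Big)\int h_{\theta'}\,d\mu .
\]
For large $x$ the hypothesis gives $t\le C_\theta V(x)$, with $C_\theta$ independent of $\theta'$. So the right side tends to $0$ if $\theta'$ is close enough to $\lambda_0$.\epf

\bigskip\noindent{\bf Proof of the Corollary}

In the coordinate of (\ref{sde}), with $Q(x)=2\int_1^x\alpha$, the formulas (\ref{MV}) become
\[
M'(x)=2\int_x^\infty e^{Q(x)-Q(y)}dy,\qquad V'(x)=2\int_x^\infty e^{Q(x)-Q(y)}M'(y)^2dy .
\]
If $\alpha\le A$ near infinity, then $M'\ge1/A$ and $V'\ge M'/A^2$ there, so (IIb) applies. If $\alpha\to\infty$, comparison with a constant drift gives $\lambda_b\to\infty$, so (IIa) applies. This justifies the remark made after the Theorem.

Let $\alpha=ax^p$. Condition (\ref{H}) holds: the drift is bounded below by a positive constant near infinity, and L'H\^opital's rule gives $M'\sim1/\alpha$, so $M(\infty)=\infty$. The same rule gives $V'\sim1/\alpha^3$.

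For $p=0$ we have $M=x/a$, $V=x/a^3$ and $\ln h_\lambda(x)=(a-\sqrt{a^2-2\lambda})x$. By Lemma \ref{flat} with $y=0$, being flat means being $o(x)$. So (iii) follows from (I) and (IIb).

For $p>0$ we have $V'=o(M')$. By (\ref{cum}), the increment of $\ln h_\lambda-\lambda M$ over $[x,y]$ lies between $0$ and $C(V(y)-V(x))$, so this function is flat. Hence, for $\lambda<\lambda_0$,
\[
\mu\in\D(\nu_\lambda)\iff\ln\bar\mu+\lambda M\mbox{ is flat}.
\]
If $p<1$, then $V/v$ has a finite positive limit, and $M(x+ux^pv(x))-M(x)=(u/a+o(1))v(x)$ locally uniformly in $u\ge0$. By monotonicity in $u$, the limit in (ii) is also locally uniform whenever it holds. This proves (ii).

If $p=1$, then $V(\infty)<\infty$ and $M'(x)\sim1/(ax)$. So a measurable function $L$ is flat exactly when $e^L$ is slowly varying, and $M(x)-a^{-1}\ln x$ is flat. This gives the first claim of (i). Since $\lambda_0=a$ and $\psi_a(x)$ is a multiple of $x$ \cite[Lemma 3.6]{LS}, the second claim is (IIa).\epf

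\begin{thebibliography}{99}

\bibitem{BL} I. Ben-Ari and S. Lee, Quasi-limiting behavior of drifted Brownian motion, arXiv:2001.04523.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

\bibitem{CMS} P. Collet, S. Mart\'{\i}nez and J. San Mart\'{\i}n, {\it Quasi-Stationary Distributions}, Springer, 2013.

\bibitem{IM} K. It\^o and H. P. McKean, {\it Diffusion Processes and their Sample Paths}, Springer, 1965.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, {\it Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{Ke} J. T. Kent, The spectral decomposition of a diffusion hitting time, {\it Ann. Probab.} 10 (1982), 207--219.

\bibitem{KS} M. Kolb and D. Steinsaltz, Quasilimiting behavior for one-dimensional diffusions with killing, {\it Ann. Probab.} 40 (2012), 162--212.

\bibitem{Li} P.-S. Li, Domains of attraction for quasi-stationary distributions of branching processes in random environments, arXiv:2609.27122.

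\bibitem{LS} M. Lladser and J. San Mart\'{\i}n, Domain of attraction of the quasi-stationary distributions for the Ornstein-Uhlenbeck process, {\it J. Appl. Probab.} 37 (2000), 511--520; arXiv:math/0606392.

\bibitem{Ma} P. Mandl, Spectral theory of semi-groups connected with diffusion processes and its application, {\it Czechoslovak Math. J.} 11 (1961), 558--569.

\bibitem{MPS} S. Mart\'{\i}nez, P. Picco and J. San Mart\'{\i}n, Domain of attraction of quasi-stationary distributions for the Brownian motion with drift, {\it Adv. Appl. Probab.} 30 (1998), 385--408.

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, {\it Studia Math.} 44 (1972), 31--38.

\bibitem{Po} P. Pollett, Domains of attraction of quasi-stationary distributions for an absorbed random walk, arXiv:2611.17791.

\bibitem{RV} H. Rubin and D. Vere-Jones, Domains of attraction for the subcritical Galton-Watson branching process, {\it J. Appl. Probab.} 5 (1968), 216--219.

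\bibitem{Y1} K. Yamato, A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions, arXiv:2012.12971.

\bibitem{Y2} K. Yamato, Renewal dynamical approach for non-minimal quasi-stationary distributions of one-dimensional diffusions, arXiv:2207.10338.

\end{thebibliography}

\end{document}
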